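\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{introthm}{Theorem}

\begin{document}

\title{A short solution of Bowditch's question for the thrice punctured projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maloni, Palesi and Yang answered Bowditch's question for type-preserving representations of the thrice punctured projective plane group into $\PGL(2,\R)$. On six non-maximal components almost every representation sends all non-peripheral simple closed curves to hyperbolic elements, and on the other eight no representation does. We give a short proof of this theorem which uses only traces of $2\times2$ matrices. The same formulas recover their count of the components and their ergodicity theorem.
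\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and statement of results}

Let $N=N_{1,3}$ be the projective plane with three punctures and let $\Gamma=\pi_1(N)$. A homomorphism $\rho\colon\Gamma\to\PGL(2,\R)=\mathrm{Isom}(\mathbb H^2)$ is \emph{type-preserving} if the loops around the punctures have parabolic images and $\rho(g)$ reverses orientation exactly when $g$ is $1$--sided. It has two locally constant invariants. One is the relative Euler class $e$. The other is the vector of \emph{signs} $s\in\{\pm1\}^3$, which records whether each peripheral image is conjugate in $\PSL(2,\R)$ to $w\mapsto w+1$ or to $w\mapsto w-1$. We call $s$ \emph{uniform} if its entries are equal and \emph{mixed} otherwise, and we let $n_+$ be the number of entries equal to $+1$.

The $\PSL(2,\R)$--conjugacy classes of non-elementary (that is, Zariski dense) type-preserving representations form a real analytic $3$--manifold $\X$, which we equip with its Lebesgue measure class. We write $\X_e^s$ for the part with invariants $(e,s)$. Maloni, Palesi and Yang \cite{MPY} answered questions of Kashaev, Bowditch and Goldman about this space. Our purpose is to give a short proof of their main result, Theorem \ref{main} below. Theorems \ref{components} and \ref{ergodic} then come at little extra cost. All three statements are due to them, but no result of \cite{MPY} is used here.

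The original proof extends Kashaev's length coordinates \cite{K} to non-orientable surfaces and develops a theory of balanced ideal triangulations. It computes traces, cusp signs and changes of coordinates in these terms, and then runs two trace reduction algorithms. The coordinates are defined only up to scale, and each algorithm needs its own asymptotic analysis to show that it stops.

We work instead with the traces $(a,b,c,d)$ of four $1$--sided curves. The key observation is that, in both cases, a counterexample would always admit a move lowering $a^2+b^2+c^2+d^2$ by more than $16$. This is absurd, so no asymptotic analysis is needed, and triangulations play no role. The outside inputs are the formula for the Euler class in terms of lifts, Fricke's trace identities and two classical facts of surface topology.

The traces and the moves are those of Huang--Norbury \cite{HN} and Maloni--Palesi \cite{MP}. They also appear in \cite{MPY}, in the proof of ergodicity for $e=\pm1$. Reducing the largest coordinate is Markoff's method, used for character varieties in \cite{B,G03,Y,MPY}. What we add is the uniform gain of $16$ and a direct way of reading $(e,s)$ from the traces.

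\subsection{Connected components}

\begin{introthm}\label{components}
The space $\X_e^s$ is non-empty if and only if $n_+-2\leqslant e\leqslant n_+-1$, and it is then connected.
\end{introthm}

So there are six components with $e=0$, one for each mixed $s$. For each of $e=1$ and $e=-1$ there are three with mixed signs and one with uniform signs. The inequality is the analogue for $N$ of the generalized Milnor--Wood inequality of Ryu--Yang \cite{RY}.

\subsection{Bowditch's question}

Bowditch \cite{B} asked whether a non-elementary type-preserving representation must be Fuchsian if it sends all non-peripheral simple closed curves to hyperbolic elements. We ignore null-homotopic curves, and count a glide reflection with non-zero translation length as hyperbolic. A simple closed curve is \emph{essential} if it bounds a twice punctured disc. In particular it is $2$--sided and non-peripheral.

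\begin{introthm}[Main theorem]\label{main}\noindent
\begin{enumerate}
\item If $e=\pm1$ and $s$ is mixed, then almost every representation in $\X_e^s$ sends all non-peripheral simple closed curves to hyperbolic elements.
\item If $e=\pm1$ and $s$ is uniform, then every representation in $\X_e^s$ sends some essential curve to a non-hyperbolic element.
\item Every type-preserving representation with $e=0$ sends some essential curve to a non-hyperbolic element.
\end{enumerate}
\end{introthm}

This is \cite[Theorem 2]{MPY}, whose first two parts are merged in (1). Fuchsian representations have $e=\pm2$, so the answer to the question is negative in (1) and positive in (2) and (3). For orientable surfaces, counterexamples like those in (1) were found by Yang \cite{Y} and Ryu \cite{R}. See \cite{CMS} for a survey.

\subsection{Ergodicity}

\begin{introthm}\label{ergodic}
If $e=0$, or if $e=\pm1$ and $s$ is uniform, then the pure mapping class group of $N$ acts ergodically on $\X_e^s$.
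\end{introthm}

We do not address ergodicity on the six remaining non-maximal components, which \cite{MPY} leaves open, nor the side result of that paper on domination.

\subsection{Organization of the paper}

Section \ref{sec:rep} relates the Euler class and the signs to traces, and Section \ref{sec:moves} describes the moves. Theorem \ref{components} is proved in Section \ref{sec:comp}, Theorem \ref{main} in Sections \ref{sec:one} and \ref{sec:zero}, and Theorem \ref{ergodic} in Section \ref{sec:erg}. The proof of the main theorem does not use Sections \ref{sec:comp} and \ref{sec:erg}.

\section{Type-preserving representations of $N_{1,3}$}\label{sec:rep}

\subsection{Curves}\label{sec:curves}

Cutting $N$ along a $1$--sided simple loop $\alpha$ leaves a thrice punctured disc $\Delta$. Hence
$$\Gamma=\langle\alpha,p_1,p_2,p_3\mid \alpha^2=p_1p_2p_3\rangle,$$
where the $p_i$ are positively oriented peripheral loops in $\Delta$, and $s_i$ is the sign of $\rho(p_i)$. Put $\beta=\alpha^{-1}p_1$, $\gamma=p_3\alpha^{-1}$ and $\delta=(\alpha\beta\gamma)^{-1}$. Then $\Gamma$ is free on $\alpha,\beta,\gamma$, and
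$$p_1=\alpha\beta,\qquad p_2=(\gamma\beta)^{-1},\qquad p_3=\gamma\alpha .$$

Call an automorphism of $\Gamma$ \emph{geometric} if it is induced by a homeomorphism of $N$. We use two classical facts.
\begin{itemize}
\item An automorphism permuting the conjugacy classes of the subgroups $\langle p_i\rangle$ is geometric (the Dehn--Nielsen--Baer theorem, see \cite[\S5.7]{ZVC}).
\item A non-peripheral simple closed curve is $1$--sided, or bounds a M\"obius band, or is essential. By the classification of surfaces it is accordingly the image of $\alpha$, $\alpha^2$ or $p_2p_3$ under a homeomorphism.
\end{itemize}
The invariants $e$ and $s$ are defined through the oriented double cover of $N$, to which homeomorphisms lift. So for geometric $\phi$, the diffeomorphism $[\rho]\mapsto[\rho\circ\phi]$ of $\X$ permutes the $s_i$ and multiplies $(e,s)$ by $\pm1$. In particular it preserves the hypotheses of each part of Theorem \ref{main}.

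\subsection{Euler class}

Identify $\partial\mathbb H^2$ with $\R/\mathbb Z$ so that positive parabolics move points forward. For $g\in\{p_1,p_2,p_3,\alpha^2\}$, let $\widetilde g$ be the unique lift of $\rho(g)$ to $\R$ which has a fixed point. The double cover of $N$ consists of two copies of $\Delta$ with equal contributions to the Euler class, so $e$ is the relative Euler class of the restriction of $\rho$ to $\Delta$. The standard formula for this class (\cite[\S3]{G88}, \cite[Theorem 12]{BIW}) is
\begin{equation}\label{euler}
\widetilde p_1\widetilde p_2\widetilde p_3(t)=\widetilde{\alpha^2}(t)+e\qquad(t\in\R).
\end{equation}
As in \cite{MPY}, orientations are chosen so that a Fuchsian representation with positive signs has $e=2$.

Let $P_i\in\SL(2,\R)$ be the lift of $\rho(p_i)$ with trace $2$, let $A$ be a lift of $\rho(\alpha)$ with determinant $-1$, and put
$$\sigma=(-1)^e.$$
The next proof uses the usual displacement argument for Milnor--Wood inequalities; compare \cite{DT}.

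\begin{Lemma}\label{lem:euler}
We have $P_1P_2P_3=\sigma A^2$ and $n_+-2\leqslant e\leqslant n_+-1$.
\end{Lemma}

\begin{proof}
The projection $\widetilde{\PSL}(2,\R)\to\SL(2,\R)$ sends translation by $1$ to $-I$. A lift with a fixed point goes to a matrix which fixes a ray, and so has positive eigenvalues. Since the $P_i$ and $A^2$ have positive eigenvalues, \eqref{euler} projects to the first identity.

Let $t$ be a fixed point of $\widetilde{\alpha^2}$. By \eqref{euler}, applying $\widetilde p_3,\widetilde p_2,\widetilde p_1$ in turn moves $t$ by a total of $e$. Each step lies in $[0,1)$ if $s_i=1$ and in $(-1,0]$ if $s_i=-1$. Hence $e<n_+$, unless $n_+=0$ and all three steps vanish. In that case the $\rho(p_i)$ are parabolics with the same sign and the same fixed point, so their product $\rho(\alpha^2)$ is parabolic. This is impossible because $A$ is diagonalizable. The same argument gives $e>-(3-n_+)$.
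\end{proof}

\subsection{Trace formulas}

Write $\langle u,v\rangle=\det(u,v)$ for $u,v\in\R^2$. There are non-zero vectors $u_i$, unique up to sign, with
$$P_iv=v+s_i\langle u_i,v\rangle u_i .$$
Put $x=\langle u_2,u_3\rangle$, $y=\langle u_3,u_1\rangle$ and $z=\langle u_1,u_2\rangle$. Expanding the products gives $\tr P_iP_j=2-s_is_j\langle u_i,u_j\rangle^2$ and
\begin{equation}\label{cubic}
\tr P_1P_2P_3=T_s(x,y,z):=2-s_2s_3x^2-s_1s_3y^2-s_1s_2z^2+s_1s_2s_3\,xyz .
\end{equation}
Up to signs, these are the cubics studied in \cite{G03,GMST}.

Lift $\rho(\beta),\rho(\gamma),\rho(\delta)$ to the matrices $B=\sigma A^{-1}P_1$, $C=\sigma P_3A^{-1}$ and $D=(ABC)^{-1}$, all of determinant $-1$. Using Lemma \ref{lem:euler} we get $AB=\sigma P_1$, $CB=\sigma P_2^{-1}$ and $CA=\sigma P_3$. So
\begin{equation}\label{norm}
\tr AB=\tr BC=\tr CA=2\sigma .
\end{equation}
This condition determines the lifts $A,B,C$ up to a common sign. We call $(a,b,c,d)=(\tr A,\tr B,\tr C,\tr D)$ the \emph{quad} of $\rho$. It is defined up to an overall sign.

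\begin{Lemma}\label{lem:trace}
We have $T_s(x,y,z)=\sigma(a^2+2)$ and
\begin{align*}
\tr P_2P_3&=2\sigma-ab=2-s_2s_3x^2,\\
\tr P_1P_3&=2\sigma-ad=2-s_1s_3y^2,\\
\tr P_1P_2&=2\sigma-ac=2-s_1s_2z^2.
\end{align*}
In particular, if $s$ is mixed then $ab\leqslant2\sigma-2$ or $ac\leqslant2\sigma-2$.
\end{Lemma}

\begin{proof}
A matrix $M$ of determinant $-1$ satisfies $M^{-1}=M-(\tr M)I$. Hence $\tr A^2=a^2+2$, which gives the first formula. For the others, apply the same identity to $P_2P_3=B^{-1}A$, $P_1P_3=D^{-1}A$ and $P_1P_2=AC^{-1}$, and use \eqref{norm} and $DA=(BC)^{-1}$. If $s$ is mixed, then $s_2s_3=-1$ or $s_1s_2=-1$.
\end{proof}

\subsection{Coordinates}

Let $K$ be the group of order four which changes the signs of an even number of $x,y,z$.

\begin{Lemma}\label{lem:chart}
Suppose $n_+-2\leqslant e\leqslant n_+-1$, and let $W$ be the set $\{\sigma T_s>2\}\subset\R^3$ with the coordinate axes removed. Then $(x,y,z)$ is a diffeomorphism from $\X_e^s\cap\{a\neq0\}$ onto $W/K$.
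\end{Lemma}

\begin{proof}
If $a\neq0$ then $\sigma T_s>2$ by Lemma \ref{lem:trace}. Conversely, take parabolics $P_i$ with signs $s_i$ such that $M=\sigma P_1P_2P_3$ has trace greater than $2$. Then $M$ has exactly two square roots of determinant $-1$, namely $\pm(M-I)/\sqrt{\tr M-2}$. So the $P_i$ extend to a unique type-preserving representation. Its Euler class has the parity of $e$ and hence equals $e$, both by Lemma \ref{lem:euler}. It is non-elementary because $T_s(0,0,0)=2$ forces the $u_i$ to span $\R^2$.

Finally, spanning triples of vectors are classified up to $\SL(2,\R)$ by the point $(x,y,z)\neq0$. The three vectors are non-zero exactly when this point is off the axes, and changing their signs gives the action of $K$.
\end{proof}

\section{Moves on quads}\label{sec:moves}

Let $G$ be the group generated by the automorphisms $\kappa,\eta,\theta$ of $\Gamma$ which send $(\alpha,\beta,\gamma)$ to
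$$(\beta,\gamma,\alpha),\qquad(\gamma,\delta,\alpha),\qquad(\alpha^{-1},\beta^{-1},\gamma^{-1}),$$
respectively. Each permutes $\alpha\beta,\beta\gamma,\gamma\alpha$ up to conjugacy and inversion; for $\eta$, note that $\gamma\delta=(\alpha\beta)^{-1}$ and $\delta\alpha=(\beta\gamma)^{-1}$. So the elements of $G$ are geometric.

The triples $(B,C,A)$, $(C,D,A)$ and $(A^{-1},B^{-1},C^{-1})$ again satisfy \eqref{norm}. Since inversion changes the sign of the trace in determinant $-1$, the quads of $\rho\circ\kappa$, $\rho\circ\eta$ and $\rho\circ\theta$ are
$$(b,c,a,d),\qquad(c,d,a,b),\qquad-(a,b,c,d'),\qquad\text{where } d'=\tr\big((CBA)^{-1}\big).$$
Let $\Q(\rho)\subset\R^4$ be the set of quads of all $\rho\circ\phi$ with $\phi\in G$, taken with both signs. The two permutations above generate the alternating group. So $\Q(\rho)$ is invariant under even permutations and under the \emph{flip} $d\mapsto d'$.

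To compute $d'$ we use Fricke's identities \cite{G09}. For $M_1,M_2,M_3\in\SL(2,\mathbb C)$, write $t_{j\cdots k}=\tr M_j\cdots M_k$. Then
\begin{align*}
t_{123}+t_{132}&=t_1t_{23}+t_2t_{13}+t_3t_{12}-t_1t_2t_3,\\
t_{123}\,t_{132}&=\sum_j t_j^2+\sum_{j<k}\big(t_{jk}^2-t_jt_kt_{jk}\big)+t_{12}t_{23}t_{13}-4 .
\end{align*}
For the matrices $iA,iB,iC$ we have $t_{jk}=-2\sigma$, $t_{123}=id$ and $t_{132}=id'$. Hence $d+d'=abc-2\sigma(a+b+c)$ and
\begin{align}
dd'&=a^2+b^2+c^2-2(ab+bc+ca)-16&&\text{if }\sigma=-1,\label{odd}\\
dd'&=(a+b+c)^2&&\text{if }\sigma=+1.\label{even}
\end{align}
Eliminating $d'$ when $\sigma=+1$ gives the equation of \cite{HN}:
\begin{equation}\label{markoff}
(a+b+c+d)^2=abcd .
\end{equation}

Call a quad \emph{reduced} if
$$a+b+c+d\geqslant0,\qquad d=\max(a,b,c,d),\qquad |dd'|\geqslant d^2-16 .$$

\begin{Lemma}[Trace reduction]\label{lem:reduce}
The set $\Q(\rho)$ contains a reduced quad.
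\end{Lemma}

\begin{proof}
Let $m$ be the infimum of $a^2+b^2+c^2+d^2$ on $\Q(\rho)$, and choose a quad where this sum is less than $m+16$. A change of sign and an even permutation give the first two conditions. If the third failed, then $|d'|<|d|$, so $d'^2\leqslant|dd'|<d^2-16$. The flipped quad would then have sum of squares less than $m$.
\end{proof}

\section{Connected components of $\X$}\label{sec:comp}

\begin{proof}[Proof of Theorem \ref{components}]
The inequality is necessary by Lemma \ref{lem:euler}. Assume that it holds.

\textbf{Step 1}: \emph{$W/K$ is non-empty and connected.} Two signs agree, so after relabelling the variables in \eqref{cubic} we may assume $s_1=s_2$. With $\epsilon=s_1s_3$, the condition $\sigma T_s>2$ becomes
$$\sigma\big(s_3zxy-\epsilon(x^2+y^2)\big)>\sigma z^2+2-2\sigma .$$
For fixed $z$ this has the form $q(x,y)>k$ with $q$ a quadratic form. Such a set is empty or connected modulo $\pm1$. Indeed it is star-shaped if $k<0$, and if $k\geqslant0$ its quotient fibres in half-lines over the connected set $\{q>0\}\subset\R\mathrm P^1$.

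If $\epsilon=-\sigma$, the slice is non-empty for all $z$, as one sees by taking $y=0$. If $\epsilon=\sigma$, it is non-empty exactly when $|z|>2$, since otherwise $q\leqslant0\leqslant k$. So $|z|$ is an open map from $\{\sigma T_s>2\}/K$ onto an interval, with connected fibres, and this quotient is connected. Removing three lines from a connected open subset of $\R^3$ leaves it non-empty and connected.

\textbf{Step 2}: \emph{$\X_e^s$ is connected.} By Step 1 and Lemma \ref{lem:chart}, its subset $\{a\neq0\}$ is non-empty and connected. Precomposing with $\kappa$ shows the same for $\{b\neq0\}$. These two sets meet, because $ab=s_2s_3x^2+2\sigma-2$ does not vanish identically on $W$. It remains to see that their union is dense.

If $a=0$, then $A^2=I$. So we may replace $A$ by any nearby reflection and keep the $P_i$. Then $b=\sigma\tr AP_1=\sigma s_1\langle u_1,Au_1\rangle$, which is non-zero as soon as $u_1$ is not an eigenvector of $A$.
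\end{proof}

\section{Euler class $e=\pm1$}\label{sec:one}

In this section $\sigma=-1$.

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $s$ be mixed. By Lemma \ref{lem:trace}, $ab\leqslant-4$ or $ac\leqslant-4$. So $a\neq0$, and $\rho(\alpha)$ and $\rho(\alpha^2)$ are hyperbolic.

If $s_2\neq s_3$, then $\tr P_2P_3=2+x^2$. If $s_2=s_3$, then $s_1$ is the opposite sign, and $T_s=-a^2-2<-2$ reads
$$y^2+z^2+s_1xyz<x^2-4 .$$
For $|x|\leqslant2$ the left side is non-negative and the right side is non-positive. Hence $|x|>2$ and $\tr P_2P_3=2-x^2<-2$.

In both cases $\rho(p_2p_3)$ is hyperbolic unless $x=0$. Since $a\neq0$, the chart of Lemma \ref{lem:chart} covers $\X_e^s$, so $\{x=0\}$ is a null set. Now apply this to $\rho\circ\phi$ for each of the countably many geometric automorphisms $\phi$. By Section \ref{sec:curves}, this accounts for all non-peripheral simple closed curves.
\end{proof}

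The curves $\phi(p_2p_3)$ with $\phi\in G$ are essential, so Theorem \ref{main} (2) follows from the next statement.

\begin{Proposition}\label{prop:one}
If $e=\pm1$ and $s$ is uniform, then $\rho(\phi(p_2p_3))$ is non-hyperbolic for some $\phi\in G$.
\end{Proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem:trace}, every quad in $\Q(\rho)$ satisfies $ab=x^2-4\geqslant-4$ and $|ab+2|>2$, hence $ab>0$. By even permutations, its four entries have the same sign.

Take a reduced quad. Its entries are positive, and so is $d'$, because $(a,b,c,d')\in\Q(\rho)$. Formula \eqref{odd} is symmetric in $a,b,c$, so we may assume $a,b\leqslant c\leqslant d$. Then $a^2+b^2\leqslant ca+bc$, and \eqref{odd} gives
$$0<dd'<c^2-16\leqslant d^2-16 .$$
So the quad is not reduced, a contradiction.
\end{proof}

\section{Euler class $e=0$}\label{sec:zero}

Now $\sigma=+1$, and $s$ is mixed by Lemma \ref{lem:euler}. The following statement proves Theorem \ref{main} (3), and so completes the proof of the main theorem.

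\begin{Proposition}\label{prop:zero}
If $e=0$, then $\rho(\phi(p_2p_3))$ is non-hyperbolic for some $\phi\in G$.
\end{Proposition}

\begin{proof}
Suppose not. By Lemma \ref{lem:trace}, every quad in $\Q(\rho)$ satisfies $|ab-2|>2$, and also $ab\leqslant0$ or $ac\leqslant0$. By even permutations, the product of any two entries is negative or greater than $4$, and no three entries have the same sign. So two entries are positive, two are negative, and each of these pairs has product greater than $4$.

Take a reduced quad. Formulas \eqref{even} and \eqref{markoff} are symmetric in $a,b,c$, so we may assume $d\geqslant a>0>b,c$. Then
$$d+(a+b+c)=\sqrt{ad\cdot bc}>4,\qquad d-(a+b+c)\geqslant|b|+|c|\geqslant2\sqrt{bc}>4 .$$
Multiplying these inequalities gives $|dd'|=(a+b+c)^2<d^2-16$. So the quad is not reduced, a contradiction.
\end{proof}

\section{Ergodicity}\label{sec:erg}

In this section we prove Theorem \ref{ergodic}. As in \cite{G03,MW,Y,MPY}, we use the fact that a Dehn twist along an elliptic curve acts by rotations.

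Let $f$ be a measurable function on $\X_e^s$ which is invariant under the Dehn twists along essential curves. We show that $f$ is constant. All statements about $f$ are meant almost everywhere. Precomposition with an element of $G$ carries $f$ to a function of the same kind on a component of the same kind, and ``by symmetry'' refers to this. Since $\X_e^s$ is connected, level sets of non-constant analytic functions are null. So we may assume that $abcd\neq0$ and that no essential curve has trace $\pm2$.

Let $E_{ac}=\{|2\sigma-ac|<2\}$ be the set where $\rho(p_1p_2)$ is elliptic. Define $E_{ab},\dots,E_{cd}$ in the same way, and let $E$ be the union of these six sets.

\begin{Lemma}\label{lem:twist}
On $E_{ac}$, $f$ is a function of $(|a|,|c|)$. The same holds for the other five pairs.
\end{Lemma}

\begin{proof}
If $E_{ac}$ is non-empty, then $s_1=s_2$ and $E_{ac}=\{0<|z|<2\}$. The twist along $p_1p_2$ conjugates $P_1$ and $P_2$ by $P_1P_2$, and fixes $A$ and $P_3$. Up to conjugation, it therefore fixes $u_1,u_2$ and replaces $u_3$ by $(P_1P_2)^{-1}u_3$. Now $(x,y)$ are linear coordinates of $u_3$. So the twist acts on the plane at height $z$ by an elliptic linear map of trace $2-z^2$.

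This map preserves $T_s$, whose level sets in that plane are ellipses. For all but countably many $z$ it is an irrational rotation, and so is ergodic on each ellipse. By Fubini's theorem and $K$--invariance, $f$ is a function of $(T_s,|z|)$. By Lemma \ref{lem:trace}, this pair is equivalent to $(|a|,|c|)$. The other cases follow by symmetry.
\end{proof}

\begin{Lemma}\label{lem:const}
The function $f$ is constant on $E$, and one of $E_{ab},E_{bc},E_{ac}$ has positive measure.
\end{Lemma}

\begin{proof}
\textbf{Case 1}: \emph{$e=\pm1$ and $s$ is uniform.} Here $a^2=x^2+y^2+z^2-s_1xyz-4$. For $|x|,|z|<2$, the right side is a quadratic polynomial in $y$ with negative minimum $-(4-x^2)(4-z^2)/4$. So $(|a|,|x|,|z|)$ is a local diffeomorphism from $E_{ab}\cap E_{ac}$ onto $(0,\infty)\times(0,2)^2$, up to null sets.

By Lemma \ref{lem:twist}, $f$ is a function of $(|a|,|z|)$ on $E_{ac}$ and of $(|a|,|x|)$ on $E_{ab}$. Comparing the two shows that on $E_{ac}$ it depends only on $|a|$. By symmetry it also depends only on $|c|$. These two variables range over the connected open set $\{0<|a||c|<4\}$, so $f$ is constant on $E_{ac}$. By symmetry $f$ is constant on each of the six sets. Any two of them with a common index overlap, so the constants agree.

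\textbf{Case 2}: \emph{$e=0$.} By symmetry assume $s_1=s_2\neq s_3$, and choose the sign of the quad so that $a>0$. Lemma \ref{lem:trace} gives
$$x^2=-ab,\qquad y^2=-ad,\qquad z^2=ac,\qquad s_3xyz=a(a+b+c+d).$$
Together with Lemma \ref{lem:chart}, these formulas identify $\X_e^s$, up to null sets, with the part of the hypersurface \eqref{markoff} where $a,c>0>b,d$. In particular $E=E_{ac}\cup E_{bd}$. Write $f=F(a,c)$ on $E_{ac}$ and $f=F'(b,d)$ on $E_{bd}$, and put
$$S=a+c,\quad R=\sqrt{ac},\qquad S'=-b-d,\quad R'=\sqrt{bd}.$$
Equation \eqref{markoff} becomes $S'=S\pm RR'$. So a point of $E_{ac}\cap E_{bd}$ with $a\neq c$ and $b\neq d$ amounts to two points $(S,R)$, $(S',R')$ of the convex set $\Omega=\{0<R<2,\ S>2R\}$ satisfying this relation, together with an ordering of $\{a,c\}$ and one of $\{b,d\}$.

Let $(S,R)$ vary in a small disc in $\Omega$. For all small $R'>0$ we have $(S+RR',R')\in\Omega$. Fixing the ordering of $\{b,d\}$ and writing $F'=h(S',R')$, we get
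$$F(a,c)=F(c,a)=h(S+RR',R').$$
By Fubini's theorem we can use two different values of $R'$. So on the disc, $F$ is a function of each of two independent linear forms in $(S,R)$. Thus $F$ is a locally constant function on $\Omega$, hence constant. By symmetry $F'$ is constant too, and the constants agree because $E_{ac}$ and $E_{bd}$ overlap.

In both cases we found a set of positive measure among the six whose indices do not include $d$; this is unaffected by the power of $\kappa$ needed to arrange $s_1=s_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ergodic}]
For $\phi\in G$, let $E(\phi)$ be the set of $[\rho]\in\X_e^s$ such that $[\rho\circ\phi]$ lies in the set $E$ of its own component. By Lemma \ref{lem:const} and symmetry, $f$ is constant on each $E(\phi)$. We have $E(\phi\kappa)=E(\phi\eta)=E(\phi)$. Since $\theta$ preserves $ab$, $bc$ and $ac$, the sets $E(\phi\theta)$ and $E(\phi)$ overlap in positive measure. So the constant does not depend on $\phi$. By Propositions \ref{prop:one} and \ref{prop:zero}, the sets $E(\phi)$ cover almost all of $\X_e^s$.
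\end{proof}

\end{document}
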